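# Derangements in finite simple groups: the sharp asymptotic constant, and arbitrary soluble stabilisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the limit inferior of the proportion of derangements, over all finite simple transitive groups, is ∏(1−2⁻ⁱ) = 0.288788…. The best previous lower bound was 0.016. Outside four explicit families, the sharp asymptotic bound for primitive actions is 1/3. We also prove the bound 89/325 for every simple transitive group with soluble point stabilisers, as conjectured by Burness and Fusari.

## 1. Introduction

For H ≤ G, let δ(G,H) be the proportion of elements of G that are not conjugate into H. These are the derangements on G/H. Simple groups are finite and non-abelian throughout.

### Previous results

Fulman and Guralnick proved that δ(G,H) ≥ 0.016 for all proper subgroups H of all sufficiently large simple groups G [FG3, Theorem 1.1]. By [NeP], this constant cannot be raised above 0.288788…. Boston et al. [B+] had suggested the bound 2/7 for all simple groups, but the Tits group has an action with δ = 89/325 = 0.27384…. Burness and Fusari proved the following, which we use.

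**Theorem BF** [BF, §§2, 4].

1. min_H δ(Aₙ,H) → 1/e as n → ∞. Among the actions of Aₙ on k-sets with k < n/2, δ is least for k = 1.
2. Let H be a soluble subgroup of a simple group G. Suppose that G is sporadic, or G = Aₙ with n ≤ 16, or H = G ∩ M with M maximal in an almost simple group with socle G. Then δ(G,H) ≥ 89/325, with equality exactly for (G,H) = (²F₄(2)′, 2².[2⁸].S₃).

They conjectured that 89/325 is a lower bound for all soluble H, and speculated that it is one for all proper H. Harper's recent survey lists both the minimum and the asymptotic minimum of δ as open [H, Question 2.24, Conjecture 2.25].

### New results

**Theorem A.** Let Gᵢ be simple groups with |Gᵢ| → ∞, and let Hᵢ be maximal in Gᵢ. Then liminf δ(Gᵢ,Hᵢ) ≥ 1/3, provided no term belongs to the following families.

- **(a)** Lₙ(q) on points or hyperplanes, with q = 2, 3 or 4. Here δ → ∏_{i≥1}(1−q⁻ⁱ)^{q−1}, which is 0.2887…, 0.3137… or 0.3264… respectively.
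- **(b)** Sp₂ₘ(2) on the cosets of O^±₂ₘ(2). Here liminf δ ≥ (3/4)∏_{i≥1}(1−2^{1−2i}) = 0.3145….

The constant 1/3 is sharp, as L₃(q) on points shows. The limits in (a) were already known [NeP].

**Corollary B.** As G ranges over all simple groups,

$$\liminf_{|G|\to\infty}\ \min_{H<G}\delta(G,H)=\prod_{i\ge1}(1-2^{-i})=0.288788\ldots$$

In particular, δ > 2/7 > 89/325 for all but finitely many simple transitive groups.

**Theorem C.** If H is any soluble subgroup of any simple group G, then δ(G,H) ≥ 89/325. Equality holds exactly when G = ²F₄(2)′ and H is a maximal subgroup 2².[2⁸].S₃.

Thus Theorem C removes primitivity from the Burness–Fusari bound, with no assumption on |G|. Corollary B removes solubility as well, for all but finitely many groups. We do not determine that finite set, and we do not address the separate conjecture that every element is a product of two derangements.

## 2. Preliminaries

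**Lemma 1.** Let H ≤ M ≤ G.

1. δ(G,H) ≥ δ(G,M) and δ(G,H) ≥ δ(M,H).
2. Let u be the proportion of elements of G with exactly one fixed point on G/H. Then u is also the proportion of such elements in H, and δ(G,H) ≥ (1−u)/2. If h ∈ H is such an element, then C_G(h) ≤ H.

*Proof.* (1) The first inequality is clear. For the second, the union of the G-conjugates of H is covered by |G:M| conjugates of the union of its M-conjugates.

(2) Each such element lies in exactly one of the |G:H| point stabilisers, and its centraliser fixes the same point. The average number of fixed points is 1, so 1 ≥ u + 2(1−u−δ). ∎

Let X be a connected reductive group in characteristic p, with Steinberg endomorphism F and Weyl group W. The classes of F-stable maximal tori correspond to the W-classes in a coset Wφ. Write T_w for the finite torus attached to w ∈ Wφ. The *weight* of its class is 1/|C_W(w)|.

The next lemma is a counting method due to Lehrer and to Isaacs, Kantor and Spaltenstein, and developed in [NiP].

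**Lemma 2 (torus model).** Let g = su be the Jordan decomposition of a uniformly random g ∈ X^F. Up to conjugacy, s is obtained by choosing w ∈ Wφ uniformly and then s ∈ T_w uniformly. Given s, the element u is uniform among the unipotent elements of (C_X(s)°)^F.

*Proof.* By Steinberg's theorems [Ca2, 3.4.1, 6.6.1], the number of these unipotent elements equals the number of F-stable maximal tori of C_X(s)°. These are the F-stable maximal tori of X containing s. Finally, there are |X^F|/(|T_w||C_W(w)|) tori of type w. ∎

### The model for classical groups

Let S be SLₙ(q), SUₙ(q), Spₙ(q) or Ωₙ^ε(q), with natural module V. Call these types L, U, Sp and O. In type O, n is even if q is even, and SO denotes the fixed points of the connected group. Put m = n in types L and U, and m = ⌊n/2⌋ otherwise. Let μ(N) be the group of N-th roots of unity.

In GL, GU, Sp or SO, the model chooses a uniform permutation in Sₘ and gives each j-cycle a uniform *label* λ as follows.

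| Type | Label group | Eigenvalues (0 ≤ i < j) |
|---|---|---|
| L | μ(qʲ−1) | λ^{qⁱ} |
| U | μ(qʲ−(−1)ʲ) | λ^{(−q)ⁱ} |
| Sp, O | μ(qʲ−1) or μ(qʲ+1), according to a fair sign + or − | λ^{±qⁱ} |

In type O with n even, the signs are conditioned to have product ε. With n odd there is one extra eigenvalue 1.

All unipotent elements lie in S, so passing to S means conditioning on s ∈ S. The determinant or spinor norm is surjective on each label group. Hence:

> (∗) Given the permutation, if any one cycle is discarded, then the signs and labels of the other cycles are independent and have their unconditioned distribution.

### Two facts in characteristic 2

Let νₘ be the proportion of elements of Sp₂ₘ(2) without eigenvalue 1. Splitting off the generalised 1-eigenspace gives Σₐ ν_{m−a} 2^{2a²}/|Sp₂ₐ(2)| = 1. Thus

$$\nu_0=1,\quad \nu_1=\tfrac13,\quad \nu_2=\tfrac{19}{45},\quad \nu_3=\tfrac{1189}{2835}>0.419. \tag{1}$$

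In characteristic 2, a symplectic element without eigenvalue 1 preserves exactly one quadratic form polarising to the symplectic form.

Next let u be a single unipotent Jordan block of size 2a preserving a quadratic form Q with nondegenerate polarisation. Let v = (u−1)w span its fixed space. Then Q(v) = (v,w) and v^⊥ = im(u−1), so

$$Q(v)=0\iff a\ge2. \tag{2}$$

## 3. Theorem A in unbounded rank

By passing to subsequences and using Theorem BF(1), it suffices to treat classical groups with n → ∞, and groups of a fixed Lie type with q → ∞. In this section n → ∞, and q may vary arbitrarily.

We use two theorems of Fulman and Guralnick.

- The proportion of elements of S lying in a proper irreducible subgroup tends to 0 as n → ∞. Here O^±ₙ(q) < Spₙ(q), with q even, is excluded [FG3, FG4].
- For d ≤ n/2, the proportion fixing a totally singular or nondegenerate d-space (any d-space in type L) is O(d^{−0.005}), with an absolute constant [FG2; FG3, §2].

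So we need only consider subspaces of a fixed dimension d, and quadratic forms in type Sp with q even.

### 3.1 Eigenvalues of small degree

Define the *degree* of λ as follows. In type L it is the degree of λ over F_q. In type U it is the length of the orbit of λ under λ ↦ λ^{−q}. In types Sp and O it is the degree of λ+λ⁻¹ over F_q.

The label of a j-cycle has degree dividing j. Let bⱼ be the unconditioned probability that this degree is less than j. In types Sp and O, each value of λ+λ⁻¹ has probability at most 1/(qʲ−1). So in all types

$$b_3\le\frac13,\qquad b_j\le\sum_{\ell\mid j,\ \ell\text{ prime}}\frac{2^{j/\ell}+1}{2^j-1}.$$

These bounds give Σ_{j=3}^{10} bⱼ/j < 0.2683. For j ≥ 11 they give bⱼ ≤ 3·2^{−j/2}, so the remaining terms contribute less than 0.0206. Therefore

$$\sum_{j\ge3}b_j/j<0.29. \tag{3}$$

Fix k, and call a cycle *small* if its label has degree at most k. Apply (∗), discarding a longest cycle. Its length ℓ tends to infinity in probability, and its label is uniform on a set of size at least (q^ℓ−1)/(q+1). So it is small with probability o(1), uniformly in q.

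For fixed J, the numbers of j-cycles with j ≤ J converge to independent Poisson variables of means 1/j. For J ≥ k, the expected number of undiscarded small cycles longer than J is at most Σ_{j>J} bⱼ/j.

Hence, **with an error o(1) uniform in q, we may compute probabilities concerning small cycles in the Poisson model**. In this model there are independently Poisson(1/j) cycles of each length j, with independent signs and labels. In type Sp, and in type O with n odd, the product of the signs of the non-small cycles is an independent fair sign, because it includes the sign of the longest cycle.

Let Y_k be the total length of the small cycles, and let aⱼ be the probability that a j-cycle is small. The generating function of Y_k is exp(Σ aⱼ(zʲ−1)/j), and aⱼ = 1 for j ≤ k. Hence P(Y_k = i) = exp(−Σ aⱼ/j) for each i ≤ k.

Also aⱼ ≤ bⱼ for j > k, and k·exp(−Σ_{j≤k} 1/j) increases with k. So (3) gives

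$$\mathbb P(Y_k<k)\ \ge\ 2\exp(-\tfrac32-0.29)\ >\ \tfrac13\qquad(k\ge2). \tag{4}$$

Let V_k be the sum of the generalised eigenspaces of g for eigenvalues of degree at most k. It is nondegenerate when there is a form. Its dimension is Y_k in types L and U, and 2Y_k + n − 2m otherwise.

In each case below, a g-invariant d-space of the stated kind lies in V_k and forces Y_k ≥ k.

| Type | Subspace | k |
|---|---|---|
| L | d ≥ 2 | d |
| U | nondegenerate, d ≥ 2 | d |
| U | totally singular, d ≥ 1 | 2d |
| Sp, O | nondegenerate, d ≥ 4 | ⌊d/2⌋ |
| Sp, O | totally singular, d ≥ 2 | d |

For nondegenerate subspaces, this uses that their eigenvalues are closed under λ ↦ λ^{−q} in type U, and under inversion and Frobenius in types Sp and O. For totally singular subspaces, it uses dim V_k ≥ 2d.

By (4), liminf δ ≥ 1/3 in all these cases.

### 3.2 The remaining actions

Here we also need unipotent parts. Put κ = gcd(2,q−1) and

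$$A=\prod_{i\ge1}(1-q^{-i}),\qquad B=\prod_{i\ge1}(1+(-q)^{-i}),\qquad C=\prod_{i\ge1}(1-q^{1-2i}).$$

Group the eigenvalues of degree 1 into *classes*: {λ} in types L and U, and {λ,λ⁻¹} otherwise. The *multiplicity* a of a class is the total length of the cycles with labels in it. Its *block* is the corresponding sum of generalised eigenspaces. On the block, the connected centraliser of s induces the group Xₐ below. In the Poisson model, different classes are independent.

Let pⱼ be the probability that a j-cycle has its label in a given class. Then P(a=0) = exp(−Σ pⱼ/j).

| Xₐ | Number of classes | pⱼ | P(a=0) |
|---|---|---|---|
| GLₐ(q) | q−1 in type L; (q−1−κ)/2 in Sp, O | 1/(qʲ−1) | A |
| GUₐ(q) | q+1 in type U; (q+1−κ)/2 in Sp, O | 1/(qʲ−(−1)ʲ) | B |
| Sp₂ₐ(q), SO₂ₐ₊₁(q) or SO^±₂ₐ(q) | κ in Sp, O (λ = ±1) | qʲ/(q^{2j}−1) | C |

The ratio P(a)/P(0) is the coefficient of zᵃ in exp(Σ pⱼzʲ/j). By the cycle index of Sₐ, this is the probability that the torus model for Xₐ gives the identity. By Lemma 2, it is the proportion of unipotent elements in Xₐ.

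So, for a normal set 𝒰 of unipotent elements of Xₐ,

$$\mathbb P(\text{multiplicity }a,\ \text{unipotent part in }\mathcal U)=\mathbb P(0)\,|\mathcal U|/|X_a|. \tag{5}$$

For SO^±₂ₐ(q) with a specified sign there is an extra factor 1/2, from prescribing the product of the signs.

Single Jordan blocks are the regular unipotent elements. Their proportions are 1/((q−1)q^{a−1}) in GLₐ(q), 1/((q+1)q^{a−1}) in GUₐ(q), and q⁻ᵃ in Sp₂ₐ(q) and SO₂ₐ₊₁(q).

Call a GL- or GU-class *good* if a = 0, or if a ≥ 2 and the unipotent part is regular. By (5), the probabilities of being good are respectively

$$A'=A\Big(1+\frac1{(q-1)^2}\Big),\qquad B'=B\Big(1+\frac1{q^2-1}\Big).$$

The block of a good class has no proper nonzero nondegenerate invariant subspace. We use the following values, rounded down.

| q | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| A | .2887 | .5601 | .6885 | .7603 |
| B | .5686 | .7198 | .7868 | .8264 |
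| C | .4194 | .6390 | .7375 | .7933 |

In types Sp and O with q ≥ 7, we also have

$$\mathbb P(Y_1=0)\ge\exp\Big(-1-\sum_{j\ge2}\frac{q}{j(q^j-1)}\Big)>\exp(-1.081)>\tfrac13. \tag{6}$$

All estimates for δ below hold up to o(1).

**Type L, points.** Here δ = A^{q−1} = exp(−Σⱼ 1/(j(1+q+⋯+q^{j−1}))). This increases with q and exceeds 0.334 at q = 5. For q ≤ 4 it gives the limits in (a).

**Type U, nondegenerate points.** If all classes are good, then g is a derangement. So δ ≥ (B′)^{q+1}, which exceeds 0.40 for q ≤ 5. For q ≥ 7, the bound B ≥ 1−1/q gives δ ≥ (q/(q+1))^{q+1} > 1/3.

**Types Sp and O, singular points; also nonsingular points when n is even.** If no label lies in F_q, then g is a derangement. This has probability C^κ A^{(q−1−κ)/2}, which exceeds 0.40 for q ≤ 5. For q ≥ 7 use (6).

**Types Sp and O, nondegenerate subspaces of dimension 2 or 3.** For q ≥ 7 use (6). Otherwise require all GL- and GU-classes to be good and, if q is odd, the class {1} to have multiplicity 0. Require the class {−1} to have multiplicity 0, or to have multiplicity 2 with unipotent part as follows:

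- in type Sp, a regular unipotent element;
- in type O, one of the 2(q²−1) long root elements of SO₄⁺(q).

Every nonzero block is then orthogonally indecomposable of dimension at least 4, apart from one line when n is odd. So g is a derangement. Since |SO₄⁺(q)| = q²(q²−1)², (5) gives in both types

$$\delta\ge\Big(1+\frac1{q^2(q^2-1)}\Big)C^{\kappa}(A')^{(q-1-\kappa)/2}(B')^{(q+1-\kappa)/2}.$$

For q = 2, 3, 4, 5 this exceeds 0.344, 0.335, 0.39, 0.37 respectively.

**Type O, n odd, nondegenerate points.** Require {−1} to have multiplicity 0. If {1} also has multiplicity 0, there is just one invariant nondegenerate line. The type of its perpendicular space is the product of the signs, so the line lies outside the given orbit with probability 1/2.

If instead {1} has multiplicity a ≥ 1 with regular unipotent part, the fixed line is singular. Thus δ ≥ C²(1/2 + 1/(q−1)). This exceeds 0.40 for q = 3, 5. For q ≥ 7 we have C ≥ 41/48, so it exceeds 0.36.

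**Type Sp, q even, quadratic forms.** If {1} has multiplicity 0, then g preserves a unique form, whose type is the product of the signs. So δ ≥ C/2, which exceeds 0.36 for q ≥ 4.

For q = 2, also allow a single Jordan block of size 2a ≥ 4 for the eigenvalue 1. If v is its fixed vector, the invariant forms are Q and Q + (v,·)². Their Arf invariants differ by Q(v), which is 0 by (2). Their common type is again a fair sign. So

$$\delta\ge\frac C2\Big(1+\sum_{a\ge2}2^{-a}\Big)=\frac{3C}4 .$$

This proves (b) and completes the case of unbounded rank.

## 4. Theorem A in bounded rank

Let X be simple and simply connected of fixed type, and let q → ∞. We use the following result of Fulman and Guralnick [FG1], in the form given in [GM, §3.1].

> All but o(1) of the elements y ∈ X^F are regular semisimple and have this property: every maximal subgroup of X^F containing y is D^F for a proper closed F-stable subgroup D of maximal rank, and y ∈ D°.

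The Weyl group R of D° is a reflection subgroup of W. It is proper, since otherwise D° would have as many roots as X. The types of the F-stable maximal tori of D° are represented by a coset Rσ, where σ ∈ Wφ normalises R.

A regular semisimple element lies in a unique maximal torus. By Lemma 2, the following proposition therefore completes the proof of Theorem A.

**Proposition 3.** Let W be an irreducible Weyl group and R a proper reflection subgroup. Let σ ∈ Wφ normalise R. Then at most 2/3 of the elements of Wφ are W-conjugate into Rσ.

*Proof.* If the stabiliser in W of the coset Rσ is larger than R, the proportion is at most 1/2. So assume that the stabiliser is R. In particular, −1 ∈ R whenever −1 ∈ W.

If φ ∈ ±W, we may change sign and assume σ ∈ W. Then σ ∈ R, and we must show δ(W,R) ≥ 1/3. In this situation we may enlarge R to a maximal reflection subgroup, and again assume that R is self-normalising.

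*Types A and ²A.* At most 2/3 of Sₙ fixes some subset of a given size k, for 0 < k < n, by Dixon [D].

*Types Bₙ, Cₙ, Dₙ and ²Dₙ.* Project onto Sₙ. If R has proper image, use type A. Otherwise R is W(Dₙ), or is conjugate to Sₙ under sign changes.

The first has index 2 in W(Bₙ) and is excluded by our assumption. The second does not contain −1, so W = W(Dₙ) with n ≥ 5 odd, and φ ∈ ±W. Elements of R have only positive cycles. The proportion of such elements in W is 2·binom(2n,n)/4ⁿ < 1/2.

*Type ²B₂.* A proper reflection subgroup containing −1 has index 2, so it is excluded.

*Types G₂, ²G₂, ³D₄ and F₄.* Since −1 ∈ R, the type of R is respectively 2A₁, 2A₁, 4A₁, and B₄ or C₄. In each case R has three W-conjugates, on which W induces S₃. One third of Wφ fixes none of them, whereas Rσ fixes R.

*Type ²F₄.* Here R contains −1, and σ interchanges its long and short roots. So its components have type A₁ or B₂, with at most two A₁ components of each length. It follows that Rσ consists of 2-elements. But W⟨φ⟩ maps onto S₃ ≀ C₂, and one third of the outer coset of that group has order divisible by 3.

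*Types E₆ and ²E₆.* The self-normalising maximal reflection subgroups have types A₅+A₁ and D₅. We use the class sizes in [Ca1].

The group S₆×C₂ has no elements of order 8, 9 or 12, and such elements make up 29/72 of W.

Elements of W(D₅) have characteristic polynomial of the form (t−1)∏(tⁱ±1). This excludes the classes E₆, E₆(a₁), A₅, A₅+A₁ and 2A₂+A₁. Their proportions sum to 1/12 + 1/9 + 1/12 + 1/36 + 1/36 = 1/3.

*Type E₇.* Since −1 ∈ R, its type is D₆+A₁. Its image in W/{±1} = Sp₆(2) fixes a nonzero vector. So δ(W,R) ≥ ν₃ > 1/3.

*Type E₈.* The type of R is D₈ or E₇+A₁. Its image in W/{±1} = O₈⁺(2) fixes a nonzero vector, which is respectively singular or nonsingular.

The elements with characteristic polynomial Φ₁₅, Φ₂₀, Φ₂₄ or Φ₃₀ fix no nonzero vector modulo 2. Their proportion is 19/120.

In each of O^±₂ₐ(2), the single Jordan blocks have proportion 2⁻ᵃ [Wa]. The proportions of elements without eigenvalue 1 in O⁺₂ⱼ(2) and O⁻₂ⱼ(2) sum to νⱼ. So a proportion 2⁻ᵃν₄₋ₐ of O₈⁺(2) has exactly one Jordan block for the eigenvalue 1, of size 2a.

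By (2), these give further derangements, in proportion ν₃/2 on singular vectors and ν₂/4 + ν₁/8 + 1/16 on nonsingular vectors. Both numbers exceed 0.209, and 19/120 + 0.209 > 1/3. ∎

Corollary B follows from Theorem A and Lemma 1(1).

## 5. Proof of Theorem C

Let H be soluble. By Theorem BF(2), we may assume that G is Aₙ with n ≥ 17, or is of Lie type and not isomorphic to an alternating group. Every new lower bound for δ(G,H) below is at least 29/105 = 0.2761…, which exceeds 89/325.

### 5.1 Alternating groups

If H fixes a set of size k with 0 < k < n/2, use Theorem BF(1). Otherwise H is primitive, or lies in M = (Sₐ ≀ S_b) ∩ Aₙ with n = ab and a, b ≥ 2.

**H primitive.** Then H is affine, so its nonidentity elements move at least n/2 points. Suppose x ∈ Aₙ has an invariant set of size k with 4 ≤ k < n/2. Centralisers in S_k have order at least 3, so x commutes with a nontrivial even permutation of that set. By Lemma 1(2), x does not have exactly one fixed point on G/H.

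Every other x has a cycle of length at least n−3, or has two cycles of length n/2. Hence

u ≤ 1/(n−3) + 1/(n−2) + 2/(n−1) + 4/n² < 0.28,

and δ > 0.36.

**H ≤ M.** If a = 2, a permutation with exactly one fixed point on {1,…,n} is a derangement on G/M. These make up more than 1/3 of Aₙ.

Let a ≥ 3, and suppose h ∈ M preserves only one partition into b parts of size a. Then its centraliser in Sₙ preserves this partition, and so does each individual cycle of h. Hence, if h permutes t ≥ 2 parts cyclically, hᵗ is an a-cycle on each of them.

Given the permutation of the parts, this has probability 1/a if t < b, and at most 2/a if t = b. So for b ≥ 3, using ab ≥ 17,

u ≤ 1/b! + (1+1/b)/a < 0.4.

If b = 2, then a ≥ 9. Here h cannot have a fixed point in both parts, since swapping two such points would give a second invariant partition. More than 0.63 of each coset of Aₐ in Sₐ has a fixed point. So u ≤ (1−0.63²)/2 + 1/9 < 0.42.

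In both cases δ(G,M) > 0.29.

### 5.2 The groups L₂(q), U₄(2) and ²F₄(2)′

All maximal subgroups of L₂(7) and L₂(8) are soluble, so Theorem BF applies. For q ≥ 11, Dickson's classification shows that a soluble subgroup of L₂(q) lies in a Borel subgroup or a torus normaliser, or is A₄ or S₄ with q odd. The first two cases are covered by Theorem BF, using PGL₂(q). In the last case, one of the two cyclic tori has odd order at least 5. It has weight 1/2, and at least 2/3 of its elements have order greater than 4. So δ ≥ 1/3.

For the other two groups we use [At]. The insoluble maximal subgroups of U₄(2) ≅ PSp₄(3) are 2⁴:A₅ and S₆. They contain no elements of order 9 or 12, so δ ≥ 2/9 + 1/6.

In ²F₄(2)′, the elements of orders 10, 13 and 16 have proportions 1/10, 2/13 and 1/4. The insoluble maximal subgroups are L₃(3):2, L₂(25) and A₆.2². Each omits the order 16 and one of 10 and 13, so δ ≥ 0.35.

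The soluble maximal subgroups are covered by Theorem BF. To settle equality, let H be a proper subgroup of M = 2².[2⁸].S₃. Since M/O₂(M) ≅ S₃, the primitive permutation quotients of M are among S₂, S₃ and S₄ in their natural actions. So δ(G,H) ≥ δ(M,H) ≥ 1/3.

### 5.3 Tools for the other groups of Lie type

Replace G by X^F with X simply connected, and H by its preimage. Let Z = Z(X^F), and let K be a Hall p′-subgroup of H. By Hall's theorem, **g is a derangement whenever its semisimple part is not conjugate into K**.

For e ≥ 3, let r_e be a prime modulo which q has order e. For unitary groups and ²E₆(q), use −q in place of q. By Zsigmondy's theorem, r_e exists except for base 2 with e = 6, and base −2 with e = 3. It is odd and congruent to 1 modulo e.

For a prime r ≠ p, let ρ(r) be the proportion of elements of order divisible by r. These are derangements if r ∤ |H|. Lemma 2 gives

ρ(r) ≥ (1−1/r) · P(r divides |T_w|).

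Outside the Suzuki, Ree and triality types, write |X^F| = q^N ∏(q^{dᵢ}−εᵢ). The Pianzola–Weiss formula, in its twisted form [BLM], says that the proportion of w ∈ Wφ without a given eigenvalue ζ is ∏(1−1/dᵢ). The product is over those i with ζ^{dᵢ} = εᵢ. Consequently

$$\rho(r_e)\ge(1-1/r_e)/d_i\quad\text{whenever } r_e\mid q^{d_i}-\varepsilon_i. \tag{7}$$

The next argument is in the spirit of [DGHP].

**Lemma 4.** If distinct primes r, r′ divide |H| but not p|W|, then rr′ divides some |T_w|.

*Proof.* Take a minimal normal subgroup E of a Hall {r,r′}-subgroup of H, and say E is an r-group. Since r is not a torsion prime, E lies in a torus of X [St]. So N_X(E)/C_X(E) is a section of W, and an element of order r′ centralises E. This gives a semisimple element of order rr′. ∎

We also use **Itô's theorem** [Is, Theorem 14.6]. If the absolutely irreducible constituents of a faithful representation of the soluble p′-group K all have degree less than r−1, then K has a normal Sylow r-subgroup. Below, R denotes this subgroup.

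### 5.4 The generic cases

In each row below, the listed primes do not divide p|W|, and no |T_w| is divisible by two of them. This is seen as follows.

- For classical groups, the signed cycles required by two different primes cannot occur together in a permutation of degree m.
- For E₆, ²E₆, E₇ and E₈, the degrees of any two of the Φ_e sum to more than the rank.
- For the other groups, it follows from the standard lists of maximal tori.

By Lemma 4, at most one listed prime divides |H|. The sets counted by the ρ(r) are disjoint. So δ is at least the sum of the last column with one largest term omitted.

| Group | Values of e | Lower bounds for ρ(r_e) |
|---|---|---|
| B₃, C₃, B₄, C₄, D₄^± (q > 2) | 3, 4, 6 | 1/7, 1/5, 1/7 |
| Ω₈⁻(2) | 3, 4, 8 | 1/7, 1/5, 4/17 |
| D₅^± (q > 2) | 3, 6, 8, and 5 or 10 | 1/7, 1/7, 2/17, 2/11 |
| B₅, C₅, B₆, C₆, D₆^± | 3, 5, 8, 10 | 1/7, 1/11, 2/17, 1/11 |
| B₇, C₇, D₇^±, E₇ | 5, 8, 10, 12, and 7 or 14 | 1/11, 2/17, 1/11, 1/13, 1/15 |
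| Bₘ, Cₘ, Dₘ^± (m ≥ 8) | 2i, and also i if odd, for m/2 < i < m | 1/(2i+1) each |
| F₄ | 3, 4, 8, 12 | 1/7, 1/10, 2/17, 1/13 |
| E₆, ²E₆ | 5, 8, 9, 12 | 2/11, 2/17, 2/19, 1/13 |
| E₈ | 7, 14, 9, 18, 20, 24, 15, 30 | 1/15, 1/15, 1/19, 1/19, 1/21, 1/25, 1/31, 1/31 |
| ³D₄ (q > 2) | 3, 6, 12 | 3/14 each |

The bounds come from (7), except for ³D₄, where each prime divides the order of a torus of weight 1/4. For m ≥ 14 the resulting sum is at least (3m−12)/(8m−4) ≥ 5/18. In every other case, direct addition gives at least 2/7.

The same argument handles the Suzuki and Ree groups.

- For ²B₂(q), take primes dividing q−1 and q ± √(2q) + 1. The tori have weights 1/2, 1/4, 1/4, so δ ≥ 2/5.
- For ²G₂(q) with q ≥ 27, take primes dividing (q−1)/2 and q ± √(3q) + 1. The weights are 1/2, 1/6, 1/6, so δ ≥ 2/7.
- For ²F₄(q) with q ≥ 8, take a prime dividing q−1, the prime r₆, and primes dividing q² ± √(2q³) + q ± √(2q) + 1. Tori of weights 1/4, 1/6, 1/12, 1/12 give δ ≥ 1/7 + 2/13.

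### 5.5 Linear and unitary groups

Let G = SLₙ^ε(q), where ε = 1 is the linear case and ε = −1 the unitary case. If r₃ exists and does not divide |H|, then δ ≥ 2/7 by (7).

**The cases n = 3, 4 with q ≥ 3.** We may assume that r₃ ≥ 7 divides |H|. By Itô's theorem, K ≤ N_G(R).

For n = 3 this normaliser is (q²+εq+1).3. Any element in it of order dividing q²−1 has order dividing 9. Such elements make up at most 1/5 of the cyclic torus of order q²−1, which has weight 1/2. So δ ≥ 2/5.

For n = 4, K preserves the fixed line of R. So every element of K has an eigenvalue in μ(q−ε). The cycle types (4) and (2,2) give

$$\delta\ge\frac14\Big(1-\frac{|Z|}{(q^2+1)(q+\varepsilon)}\Big)+\frac18\Big(1-\frac2{q+\varepsilon}\Big).$$

This exceeds 0.28 except for SU₄(3). There K ≤ Z×R, and the same two tori give δ ≥ (1/4)(4/5) + (1/8)(3/4) > 0.29.

**The case n ≥ 5.** Consider the primes r_e with n/2 < e ≤ n. No element has order divisible by two of them. By (7), ρ(r_e) ≥ 1/(e+1) for even e, and ρ(r_e) ≥ 2/(2e+1) for odd e.

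The Sylow r_e-subgroups are cyclic, and the automiser of a subgroup of order r_e has order dividing e. Suppose r_e and r_f both divide |H|. A Hall {r_e,r_f}-subgroup has a normal subgroup of prime order, say r_e. Then r_f divides e, which forces e = r_f = f+1.

So we must omit at most one value of e, or one pair {f, f+1} with f+1 prime. For n ≥ 12 this gives δ ≥ (n/2−2)/(n+1) ≥ 4/13. For 5 ≤ n ≤ 11, direct addition gives δ ≥ 29/105 outside the following four cases.

1. *n ∈ {5,6} and r₅ divides |H|.* By Itô's theorem, |K| divides 5(q⁵−ε). So r₃ ∤ |H|, and we are done if r₃ exists. Otherwise G is SU₅(2) or SU₆(2), and |K/Z| divides 55. With probability 11/20, w has no cycle of length 4 or 5. Then |T_w| ≥ 9 is prime to 55, so δ ≥ (11/20)(2/3).

2. *G = SL₇(2) or SL₈(2), and 31 divides |H|.* By Itô's theorem, K preserves a decomposition into subspaces of dimensions 5 and n−5. Labels of degree 6 or 7 give δ ≥ (1/6)(54/63) + (1/7)(126/127) > 0.28.

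3. *G = SL₆(2) and 31 ∤ |H|.* A subgroup of order 5·7ᵃ with a ≤ 2 is abelian, and G has no element of order 35. So either 7 ∤ |H|, or 5 ∤ |H| and δ ≥ 1/5 + 2/11.

4. *G = SU₅(2) and 11 ∤ |H|.* If 5 ∤ |H|, then δ ≥ 1/5 + 2/11. Otherwise Burnside's normal complement theorem gives K = P:C₅, with |P| dividing 3⁵. We claim that K has no element of order 9.

   If K is not absolutely irreducible, its constituents have degree at most 3. Itô's theorem then gives K ≤ C₁₅. If K is absolutely irreducible, Clifford's theorem shows that P is abelian. Now |C_P(C₅)| ≤ 3, and every nontrivial C₅-invariant section of [P,C₅] has order at least 3⁴. So P has exponent 3, proving the claim.

   The 3-cycles with labels of order 9 now give δ ≥ 2/11 + 2/9.

### 5.6 The groups G₂(q), q ≥ 3

If neither r₃ nor r₆ divides |H|, then δ ≥ 2/7. Otherwise let x ∈ K have order r ∈ {r₃, r₆}. Then T = C_G(x) is cyclic of order q² ± q + 1. Let E be a minimal normal subgroup of K. We use the local structure of G₂(q) from [Co, Kl].

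If |E| is odd, then E lies in a torus of X, since 2 is the only torsion prime. As in Lemma 4, x centralises E, so E ≤ T. Either N_G(E) = T.6, or |E| = 3 and N_G(E) = SL₃^±(q).2. In the second case we apply Itô's theorem in dimension 3. In both cases K ≤ T.6.

If |E| is even, then |E| ≤ 8 and C_E(x) = 1. So r = 7 and N_G(E) = 2³·L₃(2), whence K ≤ 2³.(7:3).

In all cases, an element of K of order dividing q²−1 has order dividing 18. The two classes of cyclic tori of order q²−1 have total weight 1/2, and gcd(18,q²−1) ≤ (q²−1)/4. So δ ≥ 3/8.

### 5.7 The groups PSp₄(q) ≅ Ω₅(q), q ≥ 5 odd

Work in Ω₅(q), where K is completely reducible. Let T₁, …, T₅ be the tori of signed cycle types (2⁻), (2⁺), (1⁺,1⁻), (1⁺,1⁺), (1⁻,1⁻). Their weights are 1/4, 1/4, 1/4, 1/8, 1/8.

The first two are cyclic of orders (q²+1)/2 and (q²−1)/2. In the other three, the two labels are both squares or both nonsquares in their label groups.

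*Suppose K is irreducible.* Five linear characters closed under inversion include one with values ±1. This shows first that K is absolutely irreducible. Applied to a minimal normal subgroup, together with Clifford's theorem, it then gives K ≤ 2⁴.(5:4). So q ≥ 7, and the elements of K have order 5 or order dividing 8. The tori T₁ and T₂ give δ ≥ (1/4)(4/5) + (1/4)(1/2).

Otherwise K fixes a nondegenerate subspace of dimension 1 or 2.

*Dimension 2.* Labels of degree 2 in T₁ and T₂ give

δ ≥ 3/13 + (1/4)(1−4/(q+1)) ≥ 3/13 + 1/12.

*Dimension 1.* An element with no label ±1 fixes just one nondegenerate line. The type of its perpendicular space is the product of the signs.

Suppose the perpendicular space of K's line has plus type, and use T₁ and T₃. The proportion of T₃ with no label ±1 is 1/3 for q = 5. For q ≥ 7 it is at least 1 − 2/(q−1) − 2/(q+1) > 1/3. So δ ≥ 3/13 + 1/12.

Suppose it has minus type. For q ≥ 7, the tori T₂ and T₅ give δ ≥ (1/4)(11/12) + 1/16 > 0.29. For q = 5, the tori T₂, T₄ and T₅ give δ ≥ 5/24 + 1/16 + 1/18.

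### 5.8 The remaining groups in characteristic 2

These are Sp₄(q) with q ≥ 4 even, Sp₆(2), Sp₈(2), Ω₈⁺(2), Ω₁₀^±(2) and ³D₄(2) < Ω₈⁺(8).

Here K has odd order, so its nontrivial irreducible representations have odd degree and are not self-dual. Its constituents on the natural 2m-dimensional module therefore have odd degree at most m.

**Sp₄(q).** Here K is abelian. There are three classes of tori of weight 1/4: one of order q²+1 and two of order q²−1. In each of the last two, the proportion of regular elements is q(q−2)/(q²−1) ≥ 8/15.

If K meets a torus of order q²+1 nontrivially, it lies in that torus, and δ ≥ 7/15. Otherwise K contains regular elements from at most one of the other two classes, and δ ≥ 4/17 + 2/15.

In the remaining cases, Itô's theorem gives K ≤ N_G(R) for the primes considered, and we read the normalisers from [At]. In Sp₆(2), Sp₈(2) and Ω₁₀^±(2), a negative 3-cycle with label of order 9 occurs with probability 1/9.

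**Sp₆(2).** By Lemma 4, at most one of 5 and 7 divides |H|. If neither does, δ ≥ 1/5 + 1/7. If 7 does, then K ≤ 7:3 and δ ≥ 1/5 + 1/9. If 5 does, then K ≤ C₁₅, and only the generators of this torus lack the eigenvalue 1. So δ ≥ ν₃ − 1/15 > 0.35.

**Sp₈(2).** At most one of 5, 7 and 17 divides |H|. If 5 does not, δ ≥ 1/5 + 2/17. If 5 does, then K centralises R, because the automiser of R is a section of C₄ ≀ C₂. There is no element of order 45, so K has no element of order 9. Thus δ ≥ 1/7 + 2/17 + 1/9.

**Ω₈⁺(2).** There are three classes of cyclic tori of order 15, each of weight 1/8, and their generators are regular. If 5 ∤ |H|, then δ ≥ (3/8)(4/5). Otherwise 7 ∤ |H|, and as in Sp₈(2), K centralises an element of order 5. So K ≤ C₅×A₅, and K lies in C₅² or C₁₅. It therefore misses the generators of at least two of the three classes of tori. Thus δ ≥ 1/7 + 2/15 = 29/105.

**Ω₁₀^±(2).** Put r = 31 for plus type and r = 11 for minus type. At most one of 7, 17 and r divides |H|. If r does not, δ ≥ 2/11 + 2/17. If r does, then |K| divides 5(2⁵∓1), which is not divisible by 9. So δ ≥ 1/7 + 2/17 + 1/9.

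**³D₄(2).** If 7 ∤ |H|, the tori of orders 21 and 7 give δ ≥ (6/7)(1/4 + 1/12) = 2/7. Otherwise 13 ∤ |H|, and K lies in (7×L₂(7)):2 or 7²:2A₄. So 9 ∤ |K|. The cyclic tori of orders 13 and 9 each have weight 1/4, giving δ ≥ 3/13 + 1/6.

This completes the proof of Theorem C. ∎

## References

- **[At]** J. H. Conway et al., *Atlas of Finite Groups*, Oxford, 1985.
- **[B+]** N. Boston et al., The proportion of fixed-point-free elements of a transitive permutation group, *Comm. Algebra* 21 (1993).
- **[BF]** T. C. Burness, M. Fusari, On derangements in simple permutation groups, arXiv:2409.01043.
- **[BLM]** C. Bonnafé, G. I. Lehrer, J. Michel, Twisted invariant theory for reflection groups, arXiv:math/0505087.
- **[Ca1]** R. W. Carter, Conjugacy classes in the Weyl group, *Compositio Math.* 25 (1972).
- **[Ca2]** R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- **[Co]** B. N. Cooperstein, Maximal subgroups of G₂(2ⁿ), *J. Algebra* 70 (1981).
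- **[D]** J. D. Dixon, Random sets which invariably generate the symmetric group, *Discrete Math.* 105 (1992).
- **[DGHP]** S. Dolfi, R. M. Guralnick, M. Herzog, C. E. Praeger, A new solvability criterion for finite groups, *J. London Math. Soc.* 85 (2012).
- **[FG1]** J. Fulman, R. M. Guralnick, Derangements in simple and primitive groups, arXiv:math/0208022.
- **[FG2]** J. Fulman, R. M. Guralnick, Derangements in subspace actions of finite classical groups, arXiv:1303.5480.
- **[FG3]** J. Fulman, R. M. Guralnick, Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston–Shalev conjecture, arXiv:1508.00039.
- **[FG4]** J. Fulman, R. M. Guralnick, Derangements in finite classical groups and characteristic polynomials of random matrices, arXiv:2507.21025.
- **[GM]** D. Garzoni, E. McKemmie, On the probability of generating invariably a finite simple group, arXiv:2008.03812.
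- **[H]** S. Harper, Permutation groups, derangements and connections, arXiv:2611.21894.
- **[Is]** I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
- **[Kl]** P. B. Kleidman, The maximal subgroups of the Chevalley groups G₂(q) with q odd, the Ree groups ²G₂(q), and their automorphism groups, *J. Algebra* 117 (1988).
- **[NeP]** P. M. Neumann, C. E. Praeger, Derangements and eigenvalue-free elements in finite classical groups, *J. London Math. Soc.* 58 (1998).
- **[NiP]** A. C. Niemeyer, C. E. Praeger, Estimating proportions of elements in finite groups of Lie type, *J. Algebra* 324 (2010).
- **[St]** R. Steinberg, Torsion in reductive groups, *Adv. Math.* 15 (1975).
- **[Wa]** G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, *J. Austral. Math. Soc.* 3 (1963).
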